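\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\newtheorem{conj}[que]{Conjecture}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\begin{document}
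\title[Numerical and Kodaira dimensions of sheaves of forms]{Numerical and Kodaira dimensions of rank one sheaves of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and let $L\subset\Omega^p_X$ be a rank one subsheaf of numerical dimension $\nu\ge1$. We determine the pairs $(p,\nu)$ for which $X$ must carry a rank one subsheaf $L'\subset\Omega^q_X$, $q\ge p$, with $q-\kappa(L')\le p-\nu$. Pereira, Rousseau and Touzet proved this for $p=\nu=1$. Using the recent abundance theorem and variations of Hodge structure, we prove it whenever $\nu\ge p-1$. In particular, special manifolds are numerically special. For every pair with $\nu\le p-2$ we construct simply connected projective counterexamples.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold $X$, the Kodaira dimension and the numerical dimension of a rank one coherent subsheaf $L\subset\Omega^p_X$ satisfy Bogomolov's bound $\kappa(L)\le\nu(L)\le p$. The manifold is \emph{special} in the sense of Campana \cite{Ca04} if $\kappa(L)<p$ for all $p>0$ and all $L$. It is \emph{numerically special} \cite{Wu20} if the same holds for $\nu(L)$.

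\begin{conj}[Campana, see \cite{Ca22}]\label{C:Campana}
Special manifolds are numerically special.
\end{conj}

The difficulty is that $L$ need not be abundant. The conormal bundle of a tautological foliation on an irreducible compact quotient of the bidisc has $\nu=1$ and $\kappa=-\infty$. One must therefore trade $L$ for another sheaf, in general of higher degree. Pereira, Rousseau and Touzet did so for $p=1$ \cite[Theorem A]{PRT}, building on Touzet's structure theorems \cite{Tou13,Tou16}. For $p>1$ they treated the case where $L$ defines a smooth foliation and has a semi-positive curvature form of constant rank $p$ \cite[Theorem E]{PRT}.

Such a trade makes sense for every value of $\nu(L)$. The natural requirement is that the distance to Bogomolov's bound should not increase.

\begin{que}\label{Q:main}
Let $L\subset\Omega^p_X$ have rank one and $\nu(L)\ge1$. Is there a rank one subsheaf $L'\subset\Omega^q_X$, with $q\ge p$, such that $q-\kappa(L')\le p-\nu(L)$?
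\end{que}

We settle this question for all values of $p$ and $\nu(L)$.

\begin{THM}\label{THM:A}
Let $X$ be a compact K\"ahler manifold and let $L\subset\Omega^p_X$ be a rank one coherent subsheaf with $\nu(L)\ge\max(1,p-1)$. Then there are an integer $q\ge p$ and a rank one coherent subsheaf $L'\subset\Omega^q_X$ such that
\[
q-\kappa(L')\le p-\nu(L).
\]
\end{THM}

For $p=1$ this is \cite[Theorem A]{PRT}. The case $\nu(L)=p$ gives Conjecture \ref{C:Campana}.

\begin{THM}\label{THM:B}
A compact K\"ahler manifold is special if and only if it is numerically special.
\end{THM}

The range of Theorem \ref{THM:A} is optimal. Outside it, $q-\kappa(L')$ admits no bound in terms of $p$ and $\nu(L)$, even after an \'etale cover.

\begin{THM}\label{THM:C}
Let $1\le k\le p-2$ and $r\ge1$. There is a simply connected projective manifold $X$ with a nef invertible subsheaf $L\subset\Omega^p_X$ of numerical dimension $k$, such that $q-\kappa(M)\ge r$ for every $q$ and every rank one subsheaf $M\subset\Omega^q_X$ with $\kappa(M)\ge1$.
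\end{THM}

The sheaf $L'$ of Theorem \ref{THM:A} comes from the following geometric statement.

\begin{THM}\label{THM:D}
Under the assumptions of Theorem \ref{THM:A}, the kernel of $L$ is a foliation $\F$ of codimension $p$. There is a meromorphic fibration $g:X\dashrightarrow B$ onto a projective manifold of dimension $m$ with the following properties.
\begin{enumerate}
\item On a holomorphic model of $g$, the pull-back of $L$ has numerical dimension zero on almost every fiber.
\item The foliation $\F'=\F\cap\ker dg$ has codimension $m+b$, where $0\le b\le p-\nu(L)$.
\item The sheaf $L'=\det N^*_{\F'}\subset\Omega^{m+b}_X$ satisfies $\kappa(L')\ge m$, and $L'-L$ is pseudo-effective.
\end{enumerate}
\end{THM}

Theorems \ref{THM:A}, \ref{THM:B} and \ref{THM:D} rely on the log abundance theorem for compact K\"ahler manifolds. It is due to OpenAI \cite{OAIa,OAIb}, is at present available in preprint form, and is stated below as Theorem \ref{T:abundance}. Some input of this kind is unavoidable, since for $p=\dim X$ Theorem \ref{THM:A} contains abundance for $K_X$ in numerical dimension $\dim X-1$. Theorem \ref{THM:C} does not use it.

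Granting abundance, the case $\nu(L)=p$ follows rather quickly from the positivity theorem of Campana and P\u aun \cite{CP19} and its K\"ahler version \cite{Ou25,CP25}. The main work concerns $\nu(L)=p-1$. There $L'$ need not be the canonical sheaf of an orbifold quotient of $X$, so abundance does not apply to it. We show that $L$ then produces a line in a variation of Hodge structure of weight one on $B$, parallel along a foliation. Abundance gives positivity along the fibers of the period map, and the curvature of Siegel space gives the rest.

Section \ref{S:degenerate} contains the volume estimates that we need. Section \ref{S:fibrations} draws the consequences of abundance, and Section \ref{S:VHS} contains the Hodge theoretic argument. Theorems \ref{THM:D}, \ref{THM:A} and \ref{THM:B} are proved in Section \ref{S:proof}, and Theorem \ref{THM:C} in Section \ref{S:examples}.

\section{Classes degenerate along a distribution}\label{S:degenerate}

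\subsection{Conventions}
Throughout, $X$ is a compact K\"ahler manifold of dimension $n$ with K\"ahler form $\omega$. A rank one subsheaf of $\Omega^p_X$ is replaced by its bidual. It is thus a line bundle, which we do not assume to be saturated. A distribution is a saturated subsheaf of $T_X$, and sums and preimages of distributions are tacitly saturated. A \emph{fibration} is a surjective holomorphic map with connected fibers between compact K\"ahler manifolds. A \emph{meromorphic fibration} is a map which becomes a fibration after modifications, and a foliation is \emph{algebraically integrable} if it is induced by such a map.

We identify line bundles and divisors with their classes, and write $\alpha\preceq\alpha'$ if $\alpha'-\alpha$ is pseudo-effective. A current in a class always means a closed positive current, and $T_\ac$ is the absolutely continuous part of $T$. For $\alpha$ pseudo-effective, $\vol(\alpha)=\sup_{T\in\alpha}\int T_\ac^n$ \cite{Bou02}. The numerical dimension $\nu(\alpha)$ is the largest $k$ for which there are currents $T_\e\in\alpha+\e\omega$ with $\int T_{\e,\ac}^k\wedge\omega^{n-k}$ bounded away from zero as $\e\to0$, see \cite{BDPP}. It is invariant under modifications, and for some $c>0$
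\begin{equation}\label{E:growth}
\vol(\alpha+\e\omega)\ge c\,\e^{\,n-\nu(\alpha)}\qquad(0<\e\le1).
\end{equation}

We use the divisorial Zariski decomposition $\alpha=Z(\alpha)+N(\alpha)$ of \cite{Bou04} through the following facts.
\begin{enumerate}
\item[(Z1)] Every current in $\alpha$ dominates $[N(\alpha)]$. The map $N$ is subadditive and vanishes exactly on the closed cone of modified nef classes, which contains $Z(\alpha)$.
\item[(Z2)] A modified nef class is a limit of classes of currents with analytic singularities in codimension at least two. Hence it is pseudo-effective on every prime divisor, and modified nef on almost every fiber of a fibration.
\item[(Z3)] One has $\nu(\alpha)=0$ if and only if $Z(\alpha)=0$. In that case $[N(\alpha)]$ is the only current in $\alpha$, the linear span of the components of $N(\alpha)$ contains no nonzero modified nef class, and $\nu(\alpha')=0$ whenever $0\preceq\alpha'\preceq\alpha$.
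\end{enumerate}

\subsection{Degeneracy and volume}
A sequence of measurable functions $u_i\ge0$ on $X$ is \emph{tight} if the measure of $\{u_i>R\}$ tends to $0$ as $R\to\infty$, uniformly in $i$. Sums and products of tight sequences are tight. A sequence is tight as soon as $\int u_iw\,\omega^n$ is bounded for some function $w$ which is positive almost everywhere. The next definition is a variant of Eckl's numerically trivial foliations \cite{Eck05}.

\begin{dfn}
A pseudo-effective class $\alpha$ is \emph{degenerate along} a distribution $\D$ if, for all $\e_i\to0^+$ and all currents $T_i\in\alpha+\e_i\omega$, the sequence $\e_i^{-1}\tr_\omega(T_{i,\ac}|_\D)$ is tight.
\end{dfn}

\begin{lemma}\label{L:basic}
Let $\alpha$ be pseudo-effective.
\begin{enumerate}
\item If $\alpha$ is degenerate along $\D_1$ and $\D_2$, it is degenerate along $\D_1+\D_2$.
\item Let $X\to Y$ be a fibration and $\D\subset T_{X/Y}$. If $\alpha|_{X_y}$ is degenerate along $\D|_{X_y}$ for almost every $y$, then $\alpha$ is degenerate along $\D$.
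\item If $\nu(\alpha)=0$, then $\alpha$ is degenerate along $T_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a general point, the trace of a semi-positive form on $\D_1+\D_2$ is at most a constant, depending only on the point, times the sum of its traces on $\D_1$ and $\D_2$. This gives (1).

For almost every $y$, all the restrictions $T_i|_{X_y}$ are defined and dominate $T_{i,\ac}|_{X_y}$. So (2) follows from Fubini's theorem and dominated convergence.

For (3), let $T\in\alpha+\e\omega$. By (Z1), the mass of $T_\ac$ is at most $Z_\e\cdot\omega^{n-1}$, where
\[
Z_\e=Z(\alpha+\e\omega)=\e\omega+N(\alpha)-N(\alpha+\e\omega),\qquad 0\le N(\alpha+\e\omega)\le N(\alpha).
\]
Thus $Z_\e$ lies at distance $O(\e)$ from the span of the components of $N(\alpha)$. This span meets the closed modified nef cone only at $0$, so $Z_\e=O(\e)$.
\end{proof}

\begin{prop}\label{P:volume}
Let $\alpha$ be degenerate along a distribution $\D$ of codimension $k$. Then $\vol(\alpha+\e\omega)=O(\e^{n-k})$, and so $\nu(\alpha)\le k$. If $\nu(\alpha)=k$, there is a current $T\in\alpha$ with $\ker T_\ac=\D$ almost everywhere.
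\end{prop}
\begin{proof}
Let $\e_i\to0^+$ and $v_i=\vol(\alpha+\e_i\omega)$. By Fujita approximation \cite[Theorem 1.4]{Bou02}, on some modification $\alpha+\e_i\omega$ is the sum of an effective divisor and a K\"ahler class of volume at least $v_i/2$. Apply Yau's theorem to this class, with a smooth probability measure which dominates half the pull-back of $\omega^n/\int\omega^n$, and push forward. We get $T_i\in\alpha+\e_i\omega$ with $\det_\omega T_{i,\ac}\ge cv_i$ almost everywhere, where $c>0$ does not depend on $i$.

The sequences $u_i=\e_i^{-1}\tr_\omega(T_{i,\ac}|_\D)$ and $w_i=\tr_\omega T_{i,\ac}$ are tight. Split $T_X=\D\oplus\D^\perp$ orthogonally at a general point, and let $s_i$ be the Schur complement of the block $T_{i,\ac}|_\D$. It is a Hermitian form on $\D^\perp$ with $T_{i,\ac}\ge0\oplus s_i$, and
\begin{equation}\label{E:Schur}
c\,v_i\,\e_i^{k-n}\le u_i^{n-k}\det s_i\le u_i^{n-k}w_i^k .
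\end{equation}
The right hand side is tight, so the constants on the left are bounded. This proves the first assertion.

Assume that $\nu(\alpha)=k$. Testing degeneracy on $T+\e_i\omega$ shows that $\D\subset\ker T_\ac$ for every $T\in\alpha$, so we may suppose $k>0$. Let $\lambda_i$ be the least eigenvalue of $s_i$. By \eqref{E:growth} and \eqref{E:Schur}, $\lambda_i^{-1}\le Cu_i^{n-k}w_i^{k-1}$ is tight. Hence any weak-$*$ limit $\lambda$ of $\min(\lambda_i,1)$ in $L^\infty$ is positive almost everywhere. Along a subsequence, $T_i$ converges to a current $T\in\alpha$ with $T\ge0\oplus\lambda\,\omega|_{\D^\perp}$.
\end{proof}

The next lemma is a consequence of Siu's bigness criterion, in the transcendental form proved by Popovici.

\begin{lemma}\label{L:Siu}
Let $\alpha$ be pseudo-effective and $H$ nef. If $\vol(\alpha+H+\e\omega)\le C\vol(\alpha+\e\omega)$ for all small $\e>0$, then $\delta H\preceq\alpha$ for $0<\delta<1/(2C)$.
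\end{lemma}
\begin{proof}
On a modification $\mu$, write $\mu^*(\alpha+\e\omega)$ as the sum of an effective divisor and a K\"ahler class $a$ with $2a^n\ge\vol(\alpha+\e\omega)$. Then
\[
n\,a^{n-1}\cdot\mu^*H\le(a+\mu^*H)^n\le\vol(\alpha+H+\e\omega)\le2Ca^n .
\]
By \cite{Pop16}, $a-\delta\mu^*H$ is big. Push forward and let $\e\to0$.
\end{proof}

\subsection{Subsheaves of $\Omega^p$}
Let $L\subset\Omega^p_X$ be pseudo-effective and let $\sigma$ be a local generator. Demailly \cite{Dem02} proved that for every singular metric $|\sigma|^2=e^{-\varphi}$ on $L$ with $\varphi$ plurisubharmonic,
\begin{equation}\label{E:Demailly}
d\sigma+\partial\varphi\wedge\sigma=0 .
\end{equation}
Let $\D_L\subset T_X$ be the annihilator of the sheaf of $1$-forms $\eta$ with $\eta\wedge\sigma=0$. If $\sigma$ is decomposable, then $\D_L=\ker\sigma$, and this is a foliation by \eqref{E:Demailly}.

\begin{prop}\label{P:forms}
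The class of $L$ is degenerate along $\D_L$. If $\nu(L)\ge p-1$, then $\sigma$ is decomposable.
\end{prop}
\begin{proof}
We may assume $p<n$. Fix $\varphi$ and put $\gamma=i^{p^2}e^\varphi\sigma\wedge\bar\sigma\wedge\omega^{n-p-1}$. This is a global positive form with bounded coefficients. By \eqref{E:Demailly}, $\bar\partial(e^\varphi\bar\sigma)=0$. If $\psi$ is the weight of a smooth metric on $L$, the form $(\partial\sigma+\partial\psi\wedge\sigma)\wedge e^\varphi\bar\sigma$ is globally defined, and its $\bar\partial$ is $\bar\partial\partial\psi\wedge\sigma\wedge e^\varphi\bar\sigma$. Therefore $\int\theta\wedge\gamma=\e\int\omega\wedge\gamma$ for every smooth representative $\theta$ of $L+\e\omega$.

Let $T\in L+\e\omega$ be a current. By Demailly's regularization \cite[\S2]{Bou02}, the class has smooth representatives $\theta_l$, bounded below by a fixed multiple of $-\omega$, which converge to $T_\ac$ almost everywhere. Fatou's lemma gives $\int T_\ac\wedge\gamma\le\e\int\omega\wedge\gamma$.

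Now $i\eta\wedge\bar\eta\wedge\gamma$ is a constant multiple of $e^\varphi|\eta\wedge\sigma|^2\omega^n$. Hence there is a function $w$, positive almost everywhere, such that $S\wedge\gamma\ge w\tr_\omega(S|_{\D_L})\,\omega^n$ for all semi-positive $(1,1)$-forms $S$. This proves degeneracy.

By Proposition \ref{P:volume}, $\sigma$ is divisible by $\nu(L)$ independent $1$-forms at a general point. A $p$-form divisible by $p-1$ independent $1$-forms is decomposable.
\end{proof}

\section{Fibrations and abundance}\label{S:fibrations}

\subsection{Descent along fibers of numerical dimension zero}
A fibration $g:X\to Y$ is \emph{$\alpha$-trivial} if $\alpha|_{X_y}$ is pseudo-effective of numerical dimension zero for almost every $y$. A meromorphic fibration is $\alpha$-trivial if this holds for the pull-back of $\alpha$ to one, hence any, holomorphic model. By Section \ref{S:degenerate}, the condition on $y$ says that $\vol((\alpha+\e\omega)|_{X_y})$ has exact order $\e^{\dim X_y}$. Volumes are upper semicontinuous in smooth families \cite[\S4]{Bou02}, so the condition is measurable, and Fubini's theorem applies to it in towers of fibrations.

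A divisor is \emph{$g$-exceptional} if its image has codimension at least two. Given a modification $\mu:X\to X_0$ of manifolds, $g$ is \emph{neat over $X_0$} if all $g$-exceptional divisors are $\mu$-exceptional. By flattening, every meromorphic fibration of $X_0$ has a neat model, whose base dominates any prescribed model \cite{Ca04}.

We call an effective $\Q$-divisor $E$ \emph{negligible} if $g$ is $E$-trivial and every prime divisor of $Y$ is the image of a prime divisor not contained in $\Supp E$. The second condition means that the points whose fiber lies in $\Supp E$ form a set of codimension at least two. Adding an effective $g$-exceptional divisor preserves negligibility.

Let $E$ be a $\Q$-divisor with effective horizontal part such that $g$ is $E$-trivial. Then
\begin{equation}\label{E:split}
E=g^*\Delta+E_+-E_-,\qquad \Delta=\sum_P\Big(\min_{g(Q)=P}\frac{\ord_QE}{\ord_Qg^*P}\Big)P,
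\end{equation}
where $P$ and $Q$ denote prime divisors, $E_+$ is negligible, and $E_-$ is effective and $g$-exceptional. The next two lemmas are K\"ahler versions of results of Nakayama \cite[III.5]{Nak04}.

\begin{lemma}\label{L:descent}
Let $E$ be negligible and let $D$ be a $\Q$-line bundle on $Y$. Then sufficiently divisible multiples of $D$ and of $g^*D+E$ have the same sections. If $g^*D+E$ is pseudo-effective, so is $D$.
\end{lemma}
\begin{proof}
A section of $l(g^*D+E)$, divided by the canonical section of $lE$, is constant on almost every fiber by (Z3). It descends to a meromorphic section of $lD$, which has no pole because $E$ is negligible.

Likewise, write a current in $g^*D+E$ as $g^*\theta+[E]+dd^cu$, with $\theta$ smooth. By (Z3), $u=v\circ g$ almost everywhere, and $v$ is $\theta$-plurisubharmonic on a dense Zariski open set. Given a prime divisor $P\subset Y$, choose $Q\not\subset\Supp E$ with $g(Q)=P$. Near a general point of $Q$ the map $g$ is open and $u$ is bounded above. Hence $v$ is locally bounded above outside codimension two, and extends to $Y$.
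\end{proof}

\begin{lemma}\label{L:negativity}
Let $g:X\to Y$ be a fibration, and let $D$ and $N$ be effective divisors on $X$ and $Y$. Assume that $g$ is $D$-trivial, that $\nu(N)=0$, and that every prime divisor of $Y$ outside $\Supp N$ is the image of a prime divisor outside $\Supp D$. Then $\nu(D)=0$.
\end{lemma}
\begin{proof}
The effective divisor $Z=D-N(D)$ is modified nef, hence vertical by (Z2) and (Z3). Suppose that $Z\ne0$. Put $m=\dim Y$ and $r=\dim g(\Supp Z)$. Let $h$ be the pull-back of a K\"ahler class on $Y$, and set $\langle a,a'\rangle=a\cdot a'\cdot h^r\cdot\omega^{n-r-2}$ when $r\le n-2$. By the Hodge index theorem, this form has at most one positive eigenvalue. By (Z2), $\langle Z,Q\rangle\ge0$ for every prime divisor $Q$.

If $r\le m-2$, then $\langle h,h\rangle>0$, $\langle h,Z\rangle=0$ and $\langle Z,Z\rangle\ge0$. So $Z$ lies in the kernel of the form, whereas $\langle Z,\omega\rangle>0$.

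Thus $r=m-1$. Let $P\subset g(\Supp Z)$ be a prime divisor. We claim that every prime divisor $Q$ with $g(Q)=P$ lies in $\Supp Z$. This is clear if $n=m$. Otherwise $\langle Z,g^*P\rangle=0$, so $\langle Z,Q\rangle=0$ for all such $Q$. If the claim failed, connectedness of the fibers would give such a $Q\not\subset\Supp Z$ with $Q\cap\Supp Z$ dominating $P$, and then $\langle Z,Q\rangle>0$.

The claim implies $P\subset\Supp N$. So $g_*(Z\cdot\omega^{n-m})$ is the class of a nonzero effective divisor supported on $N$. On the other hand, if a current $T$ puts no mass on divisors, neither does $g_*(T\wedge\omega^{n-m})$. Hence this class is modified nef, which contradicts (Z3).
\end{proof}

\subsection{Abundance}
The following is \cite[Theorem 2.13]{OAIa}. The subadditivity statement assumed there is proved in \cite{OAIb}. See also \cite[\S1]{HL26} for this formulation.

\begin{thm}\label{T:abundance}
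Let $Y$ be a compact K\"ahler manifold and let $\Delta$ be a $\Q$-divisor with coefficients in $[0,1]$ and simple normal crossing support. If $K_Y+\Delta$ is pseudo-effective, there is a K\"ahler modification $\rho:Y'\to Y$ such that
\[
\rho^*(K_Y+\Delta)\sim_\Q P+N(\rho^*(K_Y+\Delta)),
\]
where $P$ is a semiample $\Q$-line bundle and the negative part is a $\Q$-divisor.
\end{thm}

In particular $\kappa(K_Y+\Delta)\ge0$, and $\nu(K_Y+\Delta)=0$ if $\kappa(K_Y+\Delta)=0$. We use abundance only in the proof of the next proposition.

\begin{prop}\label{P:flat}
Let $g:X\to Y$ be a fibration with $\dim Y=m$. Let $M\subset\Omega_X^{m+b}$ be a saturated pseudo-effective line bundle, generically contained in $g^*K_Y\wedge\Omega^b_X$, such that $g$ is $M$-trivial. Assume that some power $(M\otimes g^*K_Y^{-1})^{\otimes r}$ has a nonzero meromorphic section $s$ with the following properties over a dense Zariski open set $Y^\circ$:
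\begin{enumerate}
\item $s$ is holomorphic;
\item on some generically finite cover $\hat X\to X$, and locally over $Y^\circ$, one has $s=\beta^{\otimes r}$, where $\beta$ is a relative holomorphic $b$-form whose class is parallel for the Gauss--Manin connection.
\end{enumerate}
Then $\kappa(M)\ge0$, and the Iitaka fibration of $M$ is $M$-trivial.
\end{prop}
\begin{proof}
Shrink $Y^\circ$ so that $g$ is smooth over it and $s$ vanishes identically on no fiber. Without changing anything over $Y^\circ$, pass to a model which is neat over the original manifold and on which $Y\setminus Y^\circ$ has simple normal crossings. Replace $M$ by the saturation of its pull-back. This adds an effective exceptional divisor, so it suffices to treat the new $M$. Applying \eqref{E:split} to $E=\frac1r\operatorname{div}s$ gives
\[
M+E_-\sim_\Q g^*(K_Y+\Delta)+E_+ ,\qquad \Supp\Delta\subset Y\setminus Y^\circ .
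\]

We claim that $\Delta$ has coefficients in $[0,1)$. Let $U$ be a small neighborhood of a general point of a prime divisor $P=\{t=0\}$, and let $dy$ generate $K_Y$ on $U$. Consider the multivalued form $\Psi=g^*dy\wedge s^{1/r}$. The direct image of the measure $|\Psi|^2\omega^n$ is a constant times
\[
\Big(\int_{\hat X_y}\beta\wedge\bar\beta\wedge\omega^{n-m-b}\Big)\,dy\wedge d\bar y,
\]
and the integral is a nonzero constant by (2). Thus $|t|^{-a}|\Psi|$ is square integrable on $g^{-1}(U)$ exactly when $a<1$. Since $M$ is saturated, $\Psi$ has order $\ord_QE$ along each prime divisor $Q$. Letting $a\to1$, we get $\ord_QE\ge\ord_Qg^*P-1\ge0$ whenever $g(Q)=P$. If the coefficient of $P$ in $\Delta$ were at least $1$, then $|t|^{-1}|\Psi|$ would be bounded, which is impossible. This proves the claim.

By Lemma \ref{L:descent} and neatness, $K_Y+\Delta$ is pseudo-effective, and its divisible multiples have the same sections as those of $M$. Theorem \ref{T:abundance} gives $\kappa(M)\ge0$.

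Take a log resolution $\rho:Y'\to Y$ on which the Iitaka fibration $Y'\to Z$ is holomorphic. Let $\Delta'$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. By the claim, $K_{Y'}+\Delta'-\rho^*(K_Y+\Delta)$ is effective and its support is the whole exceptional divisor. So $K_{Y'}+\Delta'$ has the same Iitaka fibration, and is $\Q$-linearly equivalent to an effective divisor $N$ whose support contains the exceptional divisor. For very general $z\in Z$ we have $\kappa(N|_{Y'_z})=0$, hence $\nu(N|_{Y'_z})=0$ by Theorem \ref{T:abundance}.

Let $g':X'\to Y'$ be a model of $g$ dominating $X$, and let $D$ be the sum of $g'^*N$ and the pull-back of $E_+$. Then $M\preceq D$ on $X'$, and $g'$ is $D$-trivial. Outside $\Supp N$, the points of $Y'$ whose fiber lies in $\Supp D$ form a set of codimension at least two. These properties pass to $X'_z\to Y'_z$ for almost every $z$. Lemma \ref{L:negativity} gives $\nu(D|_{X'_z})=0$, and so $\nu(M|_{X'_z})=0$.
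\end{proof}

Taking $b=0$ and $s=1$ on a holomorphic model, we obtain the following.

\begin{cor}\label{C:algebraic}
Let $\mathcal H$ be an algebraically integrable foliation such that $M=\det N^*_{\mathcal H}$ is pseudo-effective. Then $\kappa(M)\ge0$, and the Iitaka fibration of $M$ is $M$-trivial.
\end{cor}

\subsection{Purely transcendental foliations}
We call a foliation \emph{purely transcendental} if it has no nonzero algebraically integrable subfoliation. The next result is due to Campana and P\u aun in the projective case \cite{CP19}. For the K\"ahler case see \cite{Ou25} and \cite[Theorem 5.1]{CP25}.

\begin{thm}\label{T:CP}
The canonical bundle $K_\G=\det\G^*$ of a purely transcendental foliation $\G$ on a compact K\"ahler manifold is pseudo-effective.
\end{thm}

\begin{lemma}\label{L:wedge}
Let $\mu:X\to X_0$ be a modification and let $L\subset\Omega^p_X$ be the pull-back of a line bundle $L_0\subset\Omega^p_{X_0}$ whose kernel is a foliation $\F$ of codimension $p$. Let $g:X\to B$ be neat over $X_0$, and assume that $\F+T_{X/B}=g^{-1}\G$ for a foliation $\G$ on $B$. Put $\F'=\F\cap T_{X/B}$ and $L'=\det N^*_{\F'}$. Then
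\begin{equation}\label{E:wedge}
L'+E_0\sim L+g^*K_\G+R,
\end{equation}
with $R$ and $E_0$ effective and $E_0$ $g$-exceptional. If $\G$ is purely transcendental, then $L\preceq L'$, and the same inequality holds on $X_0$.
\end{lemma}
\begin{proof}
Let $j$ be the rank of $\G$. At a general point, $N^*_\F\cap g^*\Omega^1_B=g^*N^*_\G$. So the wedge product gives a nonzero map $L\otimes g^*\Omega^j_B\to L'$, which factors through $L\otimes g^*K_\G$ over the regular locus of $\G$. The complement of this locus has codimension at least two, whence \eqref{E:wedge}.

If $K_\G$ is pseudo-effective, pushing \eqref{E:wedge} forward gives $L_0\preceq L'_0$, where $L_0'$ is the conormal determinant of $\F'$ on $X_0$. Finally $\mu^*L'_0\subset L'$.
\end{proof}

\section{Hodge lines parallel along a foliation}\label{S:VHS}

The argument of this section applies the curvature properties of period maps along the leaves of a foliation, in the spirit of \cite{Gri70,Zuo00}.

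\begin{prop}\label{P:VHS}
Let $\G$ be a foliation on a projective manifold $B$. Let $\V$ be an integral variation of Hodge structure of weight one, polarized over $\R$, on a dense Zariski open set $B^\circ$. Let $\ell\subset\V\otimes\cO_{B^\circ}$ be a line subbundle with $\nabla_v\ell\subset\ell$ for all local sections $v$ of $\G$.

Then there is a rational fibration $\pi:B\dashrightarrow B_1$ such that the following holds on every smooth projective model where $\pi$ is a morphism. Here $\G_0=\G\cap T_{B/B_1}$, and $Y$ is a very general fiber of $\pi$.
\begin{enumerate}
\item Some leaf of $\G_0$ is Zariski dense in $Y$.
\item The line $\ell$ lies in a subvariation $\W$ which has finite monodromy and locally constant Hodge decomposition on $Y\cap B^\circ$.
\item There is a closed positive current $S$ on $B$ such that $\{S\}\preceq K_\G-K_{\G_0}$, $\{S\}|_Y=0$, and $\G\cap\ker S_\ac=\G_0$ almost everywhere.
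\end{enumerate}
\end{prop}
\begin{proof}
The local system $\V_\C$ is semisimple, and its isotypic components are complex subvariations \cite[\S1]{Del87}. Let $\V_1\subset\V_\C$ be the smallest local subsystem with $\ell\subset\V_1\otimes\cO$. By analytic continuation, it is spanned by the lines $\ell_y$ for $y$ in any small open set. Let $\W$ be the sum of the isotypic components of $\V_\C$ attached to the irreducible constituents of $\V_1$ and to their conjugates under $\operatorname{Aut}(\C)$. It is a subvariation defined over $\Q$. A loop which acts on $\V_1$ by a scalar acts by a scalar on each isotypic component of $\W$, and therefore preserves the Hodge filtration of $\W$.

Let $\Phi$ be the multivalued period map of $\W$, with values in a Siegel space $\mathfrak H$. The monodromy group preserves a lattice, so it is discrete. By Griffiths' properness theorem \cite[\S9]{Gri70}, the fibers of the period map are algebraic. Hence $\ker d\Phi$ is generically an algebraically integrable foliation. By \cite{Bon06}, there is a rational fibration $\pi$ whose very general fiber is the Zariski closure of a leaf of $\G\cap\ker d\Phi$. Then $\Phi$ is locally constant along the general fibers of $\pi$, so that $\G_0=\G\cap\ker d\Phi$. The monodromy along such a fiber is discrete and fixes a point of $\mathfrak H$, so it is finite. This proves (1) and (2).

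Let $h$ be the pull-back by $\Phi$ of the invariant metric of $\mathfrak H$. We claim that local sections of $\G$ have bounded $h$-norm near a general point of every prime divisor $P\subset B\setminus B^\circ$. If $P$ is $\G$-invariant, these sections are logarithmic along $P$. The claim then follows from the Ahlfors--Schwarz lemma, which bounds $h$ by a multiple of the Poincar\'e metric of a punctured polydisc.

If $P$ is not invariant, choose coordinates with $P=\{z_1=0\}$ and $\partial/\partial z_1\in\G$. Every point of the punctured polydisc lies on a loop around $P$ contained in a leaf. So the local monodromy preserves each line $\ell_y$. Its eigenvalue there is constant by continuity, hence it acts on $\V_1$ by a scalar. Thus $\Phi$ is single valued on the punctured polydisc. Since $\mathfrak H$ is biholomorphic to a bounded convex domain, $\Phi$ extends holomorphically across $P$ with values in $\mathfrak H$. The claim follows.

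On a dense Zariski open set $U$, the differential $d\Phi$ embeds $\G/\G_0$ as a subbundle of $\Phi^*T_{\mathfrak H}$. The metric of $\mathfrak H$ has nonpositive bisectional curvature and negative holomorphic sectional curvature, and curvature decreases in subbundles. Therefore, for a local frame $e_1,\dots,e_l$ of $\G/\G_0$, the form
\[
\Theta=dd^c\log|e_1\wedge\dots\wedge e_l|^2_h
\]
is semi-positive on $U$, and positive on every vector of $\G\setminus\G_0$. By the claim, its potentials are locally bounded above outside codimension two. So $\Theta$ extends to a current in $K_\G-K_{\G_0}$. Let $S$ be obtained from this current by removing its divisorial part.

It remains to check that $\{S\}|_Y=0$. Near a general point, $\pi$ has constant rank on each leaf of $\G$. Hence the subspace $d\pi(\G)$ of $T_{B_1}$ is constant along the leaves of $\G_0$, and so along $Y$ by (1). After shrinking $U$, the Hermitian bundle $(\G/\G_0,h)|_U$ is therefore pulled back from a Zariski open set $U_1\subset B_1$. Since $S$ puts no mass on $B\setminus U$, it coincides on all of $\pi^{-1}(U_1)$ with the pull-back of a smooth form.
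\end{proof}

\section{Subsheaves of $\Omega^p$ with numerical dimension at least $p-1$}\label{S:proof}

Let $X_0$ and $L_0\subset\Omega^p_{X_0}$ satisfy the assumptions of Theorem \ref{THM:A}, and put $k=\nu(L_0)$. In this section $X$ denotes a modification of $X_0$, which we change when needed, and $L\subset\Omega^p_X$ is the pull-back of $L_0$. By Proposition \ref{P:forms}, the kernel of $L$ is a foliation $\F$ of codimension $p$, and $L$ is degenerate along $\F$.

\subsection{A minimal fibration}
We first check that some $L$-trivial meromorphic fibration has a projective base. Choose a meromorphic fibration $f$ with fibers tangent to $\F$ and of maximal dimension. Then $\F$ is the preimage of a purely transcendental foliation. By Lemma \ref{L:wedge}, $L\preceq\det N^*_{\ker df}$. By Corollary \ref{C:algebraic} and (Z3), the Iitaka fibration of the latter sheaf is $L$-trivial, and its base is projective.

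Now fix an $L$-trivial fibration $g:X\to B$, with $B$ projective of \emph{minimal} dimension $m$. It plays the role of Lehmann's pseudo-effective reduction \cite{Leh14}. We always take a model which is neat over $X_0$. Put
\[
\D=\F+T_{X/B},\qquad\F'=\F\cap T_{X/B},\qquad L'=\det N^*_{\F'} .
\]
Write $p-b$ for the codimension of $\D$, so that $\F'$ has codimension $m+b$.

\begin{lemma}\label{L:fibers}
Let $\pi:B\to B_1$ be a fibration, possibly onto a point. For almost every fiber $V$ of $\pi\circ g$, the class $L|_V$ is degenerate along $\D\cap T_V$.
\end{lemma}
\begin{proof}
For almost every $V$, the bundle $L|_V$ is pseudo-effective and $V\to g(V)$ is $L$-trivial. By Lemma \ref{L:basic}, $L|_V$ is degenerate along $T_{X/B}|_V$.

Let $p'$ be the codimension of $\F\cap T_V$ in $T_V$. The natural filtration of $\Omega^p_X|_V$ gives a nonzero map $L|_V\to\bigwedge^{p-p'}N^*_V\otimes\Omega^{p'}_V$. Since $N_V^*$ is trivial, a suitable component embeds $L|_V$ in $\Omega^{p'}_V$, with kernel $\F\cap T_V$. By Proposition \ref{P:forms}, $L|_V$ is degenerate along $\F\cap T_V$. The sum of these two distributions is $\D\cap T_V$.
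\end{proof}

\begin{prop}\label{P:G}
We have $b\le p-k$, and $\D=g^{-1}\G$ for a purely transcendental foliation $\G$ on $B$. In particular $L\preceq L'$. If $b=1$, there is a current $T\in L$ with $\ker T_\ac=\D$ almost everywhere.
\end{prop}
\begin{proof}
By Lemma \ref{L:fibers}, $L$ is degenerate along $\D$. So $k\le p-b$ by Proposition \ref{P:volume}, and $b\le1$. If $b=0$, the foliation $\D=\F$ contains $T_{X/B}$ and descends to $B$.

If $b=1$, then $k=p-b$, and Proposition \ref{P:volume} provides $T$. The current $T'=T-[N(L)]$ has class $Z(L)$, which vanishes on almost every fiber by (Z2) and (Z3). Thus $T'\wedge g^*\omega_B^m\wedge\omega^{n-m-1}=0$ for a K\"ahler form $\omega_B$ on $B$. Over the smooth locus of $g$, positivity then forces $T'$ to involve only differentials from the base, and closedness makes it a pull-back. So $dg(\D)$ is constant along almost every fiber, and $\D=g^{-1}\G$ for a distribution $\G$. It follows that $[T_{X/B},\D]\subset\D$. As $[\F,\F]\subset\F$, both $\D$ and $\G$ are integrable.

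Suppose that the fibers of a rational fibration $\pi:B\dashrightarrow B_1$ are tangent to $\G$, and pass to a model where $\pi$ is a morphism. By Lemma \ref{L:fibers}, $L|_V$ is degenerate along $T_V$ for almost every fiber $V$ of $\pi\circ g$. So $\pi\circ g$ is $L$-trivial, and $\dim B_1=m$ by minimality. Hence $\G$ is purely transcendental, and Lemma \ref{L:wedge} gives $L\preceq L'$.
\end{proof}

\subsection{The Hodge line}
In this subsection we assume that $\F'$ is not algebraically integrable. Then $b=1$. The cycle space of $X$ has countably many components, all compact. So for very general $y\in B$, the codimension one foliation $\F'_y$ induced on $X_y$ has no nonconstant meromorphic first integral. Its conormal bundle is $L'|_{X_y}$.

We use the following results of Touzet \cite{Tou13}, \cite[Theorem 4]{Tou16}, recalled in \cite[\S2.7 and \S4]{PRT}. Let $\mathcal H$ be a codimension one foliation on a compact K\"ahler manifold, with $N^*_{\mathcal H}$ pseudo-effective. If $\nu(N^*_{\mathcal H})=0$, then $\kappa(N^*_{\mathcal H})=0$. If $\nu(N^*_{\mathcal H})=1$ and $\mathcal H$ is not algebraically integrable, then $\mathcal H$ has a dense leaf, and $N^*_{\mathcal H}$ contains a current which is smooth and nonzero outside a divisor.

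\begin{lemma}\label{L:torsion}
For almost every $y\in B$, we have $\nu(L'|_{X_y})=0$ and $\kappa(L|_{X_y})=0$.
\end{lemma}
\begin{proof}
By \eqref{E:wedge}, the class of $L'|_{X_y}$ contains the divisor $D_y=N(L|_{X_y})+R|_{X_y}$. Suppose that its numerical dimension is one, and write Touzet's current as $[D_y]+dd^cu$. The function $u$ is smooth outside a divisor. Applying \eqref{E:Demailly} to both currents shows that $u$ is constant along the leaves. As some leaf is dense, $u$ is constant, which is absurd.

So $\nu(L'|_{X_y})=\kappa(L'|_{X_y})=0$. By (Z3), the effective divisor $\Q$-linearly equivalent to $L'|_{X_y}$ is $D_y$. Subtracting $R|_{X_y}$ gives $L|_{X_y}\sim_\Q N(L|_{X_y})$.
\end{proof}

Thus $g_*L^{\otimes r}$ has rank one for some $r>0$. Since $B$ is projective, this sheaf has a nonzero rational section. Let $\hat X$ be a $\Z/r$-equivariant K\"ahler resolution, possibly disconnected, of the cyclic cover of $X$ defined by its $r$-th root. Let $\hat g:\hat X\to B$ be the projection.

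Over a small enough Zariski open set $B^\circ$, the map $\hat g$ is smooth, $\G$ is regular, $\det N^*_\G$ is generated by a rational $(p-1)$-form $\xi$, and the root is a holomorphic $p$-form $\hat\sigma$ defining the pull-back of $\F$. Locally
\[
\hat\sigma=\hat g^*\xi\wedge\tilde\beta,
\]
where the holomorphic $1$-form $\tilde\beta$ is unique modulo $\hat g^*N^*_\G$. It induces a relative $1$-form $\beta=(\beta_y)$, and we may assume that no $\beta_y$ vanishes. The form $\beta_y$ defines the pull-back of $\F'_y$, and $\beta^{\otimes r}$ is a meromorphic section of $(L'\otimes g^*K_B^{-1})^{\otimes r}$, holomorphic over $B^\circ$. Put $\V=R^1\hat g_*\Z$ on $B^\circ$. It is polarized over $\R$ by a K\"ahler form on $\hat X$.

\begin{lemma}\label{L:parallel}
The line bundle $\ell\subset\V\otimes\cO_{B^\circ}$ spanned by $[\beta]$ is parallel along $\G$.
\end{lemma}
\begin{proof}
Take a disc with coordinate $t$ in a leaf of $\G$, centered at a very general point $y$. On its preimage, $\tilde\beta$ is a well defined integrable holomorphic $1$-form. It is closed on the fibers, so $d\tilde\beta=dt\wedge\beta'$, where the relative holomorphic form $\beta'$ represents $\nabla_{\partial/\partial t}[\beta]$. Integrability gives $\beta_y\wedge\beta'_y=0$. The ratio $\beta'_y/\beta_y$ is $\Z/r$-invariant, so it is a meromorphic function on $X_y$. It is a first integral of $\F'_y$ because both forms are closed. Hence it is constant. Thus $\nabla_\G\ell\subset\ell$ at very general points, and therefore everywhere.
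\end{proof}

Let $\pi$, $\G_0$, $\W$ and $S$ be given by Proposition \ref{P:VHS}. We choose our models so that $\pi$ is a morphism. This changes nothing over a dense Zariski open subset of $B$.

\begin{lemma}\label{L:relbig}
For almost every fiber $Y$ of $\pi$, the manifold $V=g^{-1}(Y)$ satisfies $\kappa(L'|_V)\ge\dim Y$.
\end{lemma}
\begin{proof}
On $Y\cap B^\circ$, the coordinates of $[\beta]$ in a flat basis of $\W$ are finitely valued holomorphic functions. We claim that they are algebraic. If $dy$ is a local generator of $K_Y$, then $\hat g^*dy\wedge\beta$ is a meromorphic form on $\hat g^{-1}(Y)$ with only vertical poles. It becomes holomorphic after multiplication by a nonzero local holomorphic function $f$ on $Y$. Integrating along the fibers, we see that $|f|$ times the Hodge norm of $[\beta]$ is locally square integrable on $Y$. The Hodge metric of $\W$ is flat on $Y$, so the same holds for the coordinates. Their symmetric functions are therefore meromorphic on $Y$, as claimed.

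The ratios of these coordinates are constant along the leaves of $\G_0$ by Lemma \ref{L:parallel}. By Proposition \ref{P:VHS}(1) they are constant. Hence $[\beta]=c\,v$ on $Y\cap B^\circ$, where $v$ is a multivalued flat section and some power $c^{r'}$ is a rational function.

The bundle $L'|_V$ is the conormal determinant of $\F'|_V$, and it satisfies $0\preceq L|_V\preceq L'|_V$. The fibration $V\to Y$ is $L'$-trivial by Lemma \ref{L:torsion}. So Proposition \ref{P:flat} applies with $b=1$ and $s=(\beta/c)^{\otimes rr'}$. It shows that $\kappa(L'|_V)\ge0$ and that the Iitaka fibration of $L'|_V$ is $L$-trivial.

By Fubini's theorem, the relative Iitaka fibration of $L'$ over $B_1$ is $L$-trivial. Its base is projective of dimension $\dim B_1+\kappa(L'|_V)$. By minimality, this number is at least $m$.
\end{proof}

\begin{prop}\label{P:big}
If $\F'$ is not algebraically integrable, then $\kappa(L')\ge m$.
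\end{prop}
\begin{proof}
Applying \eqref{E:split} to $\frac1r\operatorname{div}\beta^{\otimes r}$, we find a $\Q$-divisor $D$ on $B$ with
\[
L'+E_-\sim_\Q g^*D+E_+ ,
\]
where $E_+$ is negligible and $E_-$ is $g$-exceptional. By neatness, it suffices to show that $D$ is big. The restriction of $E_+$ to almost every $V$ is negligible over $Y$. So $D|_Y$ is big by Lemmas \ref{L:descent} and \ref{L:relbig}. Hence $D+\pi^*A$ is big for some ample divisor $A$ on $B_1$.

Put $\alpha=L+g^*\{S\}$ and $H=g^*\pi^*A$. Let $d$ be the rank of $\D_0=\D\cap T_{X/B_1}=g^{-1}\G_0$. By Propositions \ref{P:G} and \ref{P:VHS}(3), the absolutely continuous part of the current $T+g^*S\in\alpha$ has kernel $\D_0$ almost everywhere. Therefore
\[
\vol(\alpha+\e\omega)\ge c\,\e^{d}.
\]
On the other hand, $(\alpha+H)|_V=L|_V$. By Lemmas \ref{L:fibers} and \ref{L:basic}(2), $\alpha+H$ is degenerate along $\D_0$. Proposition \ref{P:volume} gives
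\[
\vol(\alpha+H+\e\omega)=O(\e^d).
\]
By Lemma \ref{L:Siu}, $\delta H\preceq\alpha$ for some rational $\delta>0$.

The foliation $\G_0\subset\G$ is purely transcendental, so $\{S\}\preceq K_\G$ by Theorem \ref{T:CP}. Together with \eqref{E:wedge}, this yields
\[
\delta\,g^*\pi^*A\preceq L+g^*K_\G\preceq L'+E_0\preceq g^*D+E_++E_0 .
\]
By Lemma \ref{L:descent}, $D-\delta\pi^*A$ is pseudo-effective. Hence $(1+\delta)D=(D-\delta\pi^*A)+\delta(D+\pi^*A)$ is big.
\end{proof}

\subsection{Proof of Theorem \ref{THM:D}}
In view of Proposition \ref{P:G}, only the inequality $\kappa(L')\ge m$ remains. Suppose that $\F'$ is algebraically integrable. Since $0\preceq L\preceq L'$, Corollary \ref{C:algebraic} shows that the Iitaka fibration of $L'$ is $L$-trivial. Its base is projective, so $\kappa(L')\ge m$ by minimality. Otherwise Proposition \ref{P:big} applies. Finally, sections of powers of $L'$ push forward to sections of powers of the conormal determinant of $\F'$ on $X_0$.
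\qed

\subsection{Proofs of Theorems \ref{THM:A} and \ref{THM:B}}
Take $L'$ as in Theorem \ref{THM:D} and $q=m+b$. Since $\F'\subset\F$, we have $q\ge p$. Moreover $q-\kappa(L')\le b\le p-\nu(L)$. This proves Theorem \ref{THM:A}.

If $\nu(L)=p>0$, then $\kappa(L')=q>0$, so $X$ is not special. The other implication of Theorem \ref{THM:B} follows from $\kappa\le\nu$.
\qed

\section{Lower numerical dimensions}\label{S:examples}

When $\nu(L)\le p-2$, the forms in $L$ may involve both a vertical direction and more than $\nu(L)$ directions from the base. Nothing then forces the Hodge line to be parallel along a nonzero foliation. We exploit this with a Hodge bundle whose slope is positive but too small to allow line subsheaves of positive degree. Fix $1\le k\le p-2$ and put $b=p-k-1\ge1$. We may assume $r\ge3$.

\subsection{The base}
Let $C$ be an elliptic curve and let $\tau_1,\dots,\tau_k\in\operatorname{Pic}^0(C)$ be linearly independent over $\Z$. They define an extension $G$ of $C$ by $(\C^*)^k$. It is compactified by the fiber product $f:V\to C$ of the ruled surfaces $\mathbb P(\cO\oplus\tau_i)$, with boundary $H=\sum_i(H_i^0+H_i^\infty)$. The bundle $\Omega^1_V(\log H)$ is trivial, so $K_V=-H$. The divisor $H$ is nef of numerical dimension $k$.

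Let $\deg M$ denote the degree of a line bundle $M$ on the section $C_0=\bigcap_iH_i^0$. Write $M=\cO(\sum x_iH_i^0)\otimes f^*\delta$. Then $\deg M=\deg\delta$, and $f_*M$ is a direct sum of bundles $\delta\otimes\tau_1^{j_1}\otimes\dots\otimes\tau_k^{j_k}$ with distinct multi-indices. At most one of them is trivial. Consequently
\begin{equation}\label{E:degree}
\kappa(M)\ge0\ \Longrightarrow\ \deg M\ge0,\qquad\qquad\kappa(M)\ge1\ \Longrightarrow\ \deg M\ge1 .
\end{equation}

Let $t$ be the translation by a point of order $r$ of $G$ whose image in $C$ also has order $r$. Together with the inversion of $G$, it generates a dihedral group $\Gamma$ which acts on $V$ and preserves $H$. The subgroup $\langle t\rangle$ acts freely and preserves $C_0$. Hence every $\Gamma$-linearized line bundle has degree divisible by $r$. The stabilizers in $\Gamma$ have order at most two, so $\cO_V(2H)$ descends to a line bundle on $V/\Gamma$.

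\subsection{The total space}
Put $\lambda=\cO_V(3H+f^{-1}(0))$. Then $\deg\gamma^*\lambda=1$ for all $\gamma\in\Gamma$, and $\lambda^{\otimes6}$ is globally generated. Choose general sections $a_1,\dots,a_b$ of $\lambda^{\otimes 6}$, so that their divisors are smooth and cross normally. Let $Y\to V$ be the fiber product of the Weierstrass fibrations $y^2=x^3+a_i$. It is smooth of dimension $p$, and $K_Y$ is the pull-back of $K_V\otimes\lambda^{\otimes b}$.

The group $\Gamma$ acts on the fiber product over $V$ of the families $\gamma^*Y$, $\gamma\in\Gamma$, by permuting the factors. Let $P$ be an equivariant projective resolution of this product which is an isomorphism over its smooth locus. The fibration $\phi:P\to V$ has abelian general fibers. It has an equivariant zero section $e$, along which $\phi$ is smooth, and
\[
\mathcal E:=e^*\Omega^1_{P/V}=\bigoplus_{\gamma\in\Gamma}(\gamma^*\lambda)^{\oplus b}.
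\]
Let $X$ be a projective resolution of $P/\Gamma$.

\subsection{Proof of Theorem \ref{THM:C}}
\emph{The sheaf $L$.} The divisor $K_V+b\lambda-2H=3(b-1)H+bf^{-1}(0)$ is effective. Pulling back top forms from the factor $Y$ thus gives a nonzero map $u:\phi^*\cO_V(2H)\to\Omega^p_P$. The maps $\gamma^*u$ involve the vertical differentials of different factors, so the equivariant map $\sum_\gamma\gamma^*u$ is nonzero. Invariant holomorphic forms extend to any resolution of a finite quotient. So the pull-back $L$ to $X$ of the line bundle on $V/\Gamma$ defined by $2H$ embeds in $\Omega^p_X$. It is nef, and $\nu(L)=k$.

\smallskip
\emph{The bound.} Let $M_0\subset\Omega^q_X$ have rank one and $\kappa(M_0)\ge1$. Pull it back by $P\dashrightarrow X$ and saturate. We obtain a $\Gamma$-invariant line bundle $M\subset\Omega^q_P$ with $\kappa(M)\ge\kappa(M_0)$. Let $a$ be the largest integer such that $M$ is generically contained in $\phi^*\Omega^a_V\wedge\Omega^{q-a}_P$. Where $\phi$ is smooth, we get a nonzero map
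\[
M\longrightarrow\phi^*\Omega^a_V\otimes\Omega^{q-a}_{P/V}.
\]
On a general fiber the target is trivial and a power of $M$ has a nonzero section. So $M$ is trivial there. It follows that this map, as well as any given nonzero section of a power of $M$, vanishes nowhere on a general fiber.

In particular, ratios of such sections are pulled back from $V$. By Bogomolov's lemma, or by \eqref{E:Demailly}, their differentials divide the local generators of $M$. Hence $a\ge\kappa(M)$.

Restriction to the zero section gives $\kappa(e^*M)\ge1$ and a nonzero map
\[
e^*M\longrightarrow\Omega^a_V(\log H)\otimes{\textstyle\bigwedge^{q-a}}\mathcal E .
\]
The target is a direct sum of line bundles of degree $q-a$. By \eqref{E:degree}, $1\le\deg e^*M\le q-a$. Since $e^*M$ is $\Gamma$-linearized, its degree is divisible by $r$. Therefore
\[
q-\kappa(M_0)\ge q-a\ge r .
\]

\smallskip
\emph{Simple connectedness.} A smooth projective model $W$ of $V/\Gamma$ fibers over $C/\Gamma\simeq\mathbb P^1$ with rational general fibers. It is thus rationally connected, hence simply connected. Over a small Zariski open set $W^\circ$, the manifold $X$ is an abelian scheme. Its fundamental group $\Lambda\rtimes\pi_1(W^\circ)$ surjects onto $\pi_1(X)$, where $\Lambda$ is the lattice of a fiber.

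For a suitable $W$, the zero section extends to a morphism $W\to X$. So $\pi_1(W^\circ)$ has trivial image, and $\pi_1(X)$ is a quotient of the coinvariants of $\Lambda$. Loops in $V$ preserve the decomposition of $\Lambda$ into the lattices of the elliptic factors. On each of these, the monodromy around the discriminant of that factor is multiplication by a primitive sixth root of unity $\zeta$. Since $\zeta-1$ is a unit of $\Z[\zeta]$, the coinvariants vanish.
\qed

\medskip
A sheaf $L'$ as in Question \ref{Q:main} would have $\kappa(L')\ge k\ge1$. So for $r>p-k$ these manifolds answer that question in the negative.

\end{document}
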